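\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dn}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tb}{\tilde\beta}
\newcommand{\Wr}{\mathcal{W}}

\begin{document}

\title{Solving the eon transition inside a quantum black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The highly damped quasinormal modes (QNMs) of the quantum BTZ black hole cross over from a classical to a quantum Kasner eon, an effect so far seen numerically. We solve this crossover. One explicit formula gives the $n$th scalar overtone to all orders in the angular momentum, with an $O(1/n)$ error that stays uniform as the backreaction is switched off. In the scaling limit of the transition, we prove that the exponent read from the spectrum lies strictly between its classical value $0$ and its quantum value $1/4$. At large angular momentum it dwells on a plateau at $1/6$, which matches no eon of the geometry.
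\end{abstract}

\maketitle

\noindent \textbf{Introduction.}
The singularity of a black hole is hidden from outside observers, yet it leaves a mark on the way the black hole rings. Highly damped QNMs are fixed by scattering near the singularity of the complexified geometry \cite{MN,CNS,MNS}, and their subleading corrections were recently shown to carry its Kasner exponents \cite{HZ,XNL,Letter,Long}. What does the spectrum look like when these exponents change along the way?

The quantum BTZ (qBTZ) black hole \cite{EFW} poses this question in an exact semiclassical solution. At weak backreaction its interior has two Kasner eons \cite{BCH}: a classical one with $(p_t,p_\phi)=(0,1)$, followed by a quantum one with $(-1/3,2/3)$. Coviello \emph{et al.} \cite{Letter,Long} showed that the splitting of the $n$th overtone between two angular momenta falls as $n^{-2\nu}$, with $\nu=1/4$ for $n\to\infty$. They also found numerically that the fitted exponent climbs to this value from the BTZ value $\nu=0$. (Low-lying modes were studied in \cite{Cartwright}.) Their expansion cannot describe the climb. Its parameter is $m^2/\sqrt{n\ell}$, for angular momentum $m$ and backreaction scale $\ell$, and this diverges in the classical limit.

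Transitions in charged black branes have been treated perturbatively. Hartnoll and Zhiboedov \cite{HZ} introduced a double-scaling limit and studied the scalar response at first order in the squared momentum. Liu and Xiao \cite{LX} obtained Dirac crossover functions at first order in mass and momentum, and supplemented them by solving the near-singularity problem numerically. In both works the fitted exponent overshoots its final value. To our knowledge, no Kasner transition has been solved analytically at finite momentum or with a bound on the error.

Here we do both for the qBTZ black hole. We derive a formula for the overtones that holds in the classical eon, in the quantum eon, and everywhere between them, with no assumption about Stokes lines. The crossover is governed by the spectral determinant of a self-adjoint Hamiltonian. This lets us rule out an overshoot in the scaling limit, and it reveals a range of overtones that imitates a third eon.

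\noindent \textbf{A spectrum for both eons.}
The static qBTZ metric is $\dn s^2=-f\dn t^2+f^{-1}\dn r^2+r^2\dn\phi^2$, with $f=r^2/\ell_3^2-\mu-\ell F(M)/r$, $\mu=8\mathcal{G}_3M$ and $F>0$ \cite{EFW}. We take $M>0$, so that there is a BTZ limit. Measuring $r$ in units of $\ell_3\sqrt\mu$ and frequencies in units of $\sqrt\mu/\ell_3$ leaves two parameters,
\be
f=r^2-1-\frac{\epsilon}{r},\quad \epsilon=\frac{\ell F}{\ell_3\mu^{3/2}},\quad k=\frac{|m|}{\sqrt\mu}.
\ee
The eons meet at $r\sim\epsilon$. Since $\mu\le1/3$ \cite{EFW}, $k$ is not small for any $m\neq0$.

Our probe is a scalar $e^{-i\omega t+im\phi}\psi(r)$ of dimension $\Delta\ge2$, the massless case being $\Delta=2$. With $w=i\omega$, $R=\sqrt r\,\psi$ and $\zeta=-\int_0^r\dn r/f$, it obeys
\be\label{eq:radial}
\begin{split}
&\partial_\zeta^2R=(w^2+V)R,\\
&V=f\left[\frac{k^2}{r^2}+\Delta(\Delta-2)+\frac{f'}{2r}-\frac{f}{4r^2}\right].
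\end{split}
\ee
A QNM is a solution that falls as $\psi\sim r^{-\Delta}$ at infinity and equals $(r-r_h)^{-w/f'(r_h)}$ times a holomorphic function at the horizon $r_h$. The tortoise distance from singularity to boundary is $\xi_0=(\tb+i\beta)/4$, where
\be\label{eq:betas}
\beta=\frac{4\pi}{f'(r_h)},\qquad \tb=\int_0^\infty\frac{4\epsilon\,y\,\dn y}{\epsilon^2+(y+y^3)^2}.
\ee
As $\epsilon\to0$, $\beta\to2\pi$ and $\tb=4\epsilon[\ln(1/\epsilon)-\frac12+o(1)]$.

Throughout, $0<\epsilon\le\epsilon_1$ for an arbitrary fixed $\epsilon_1$. Constants in error terms may depend on $\Delta$, $k$ and $\epsilon_1$, but never on $\epsilon$ or $n$. We outline the argument here and give the proofs in the supplemental material.

\noindent \emph{Uniform quantization.} Continue the solution $\psi\sim r^{-\Delta}$ into the interior, passing above or below $r_h$, and call the results $\psi_\pm$. Define
\be\label{eq:Ddef}
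D(w)=\frac{i\pi (w/2)^{2\Delta-2}}{\Gamma(\Delta)^2}\,rf\,(\psi_+\psi_-'-\psi_+'\psi_-).
\ee
Its zeros in $\re w>0$ are exactly the QNMs. It plays the role of the inverse two-sided correlator of \cite{FL,DIKZ}.

Two facts make $D$ tractable. First, $\zeta$ maps the first quadrant of the $r$ plane onto a \emph{convex} region, so a straight line in $\zeta$ joins the boundary to the singularity. Second, near the singularity we drop only the $r^2$ term in $f$. The remainder $f_0=-1-\epsilon/r$ contains both eons, and the resulting error in $V$ is integrable uniformly in $\epsilon$. For large $|w|$ with $\re w\ge0$ we obtain
\be\label{eq:three}
\begin{split}
D(w)={}&2\cos\left(\tfrac12\beta w-\pi\Delta\right)-S(\epsilon w,k)\,e^{\tb w/2}\\
&+O\left(|w|^{-1}e^{\max(\tb\re w,\;\beta|\im w|)/2}\right),
\end{split}
\ee
where $S$ is the Stokes multiplier of the geometry $f_0$.

\noindent \emph{Crossover function.} The wave equation for $f_0$ is of confluent Heun type. A Laplace transform turns it into a problem on a real interval and yields, for $W=\epsilon w$,
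\be\label{eq:S}
S(W,k)=\frac{2\sqrt\pi\,(2W/e)^{2W}}{\Gamma(2W+\frac12)}\;G(W,k).
\ee
Here $G=g(\pi)$, where $g(0)=1$, $g'(0)=0$ and
\be\label{eq:g}
g''+Wb(\theta)\,g'=k^2g,\qquad b=2\tan\tfrac\theta2-\sin\theta .
\ee
The power series of $G$ in $k^2$ converges for all $k$ and is given in (\ref{eq:series}). For $m=0$ one has $G=1$. For real $W\ge0$,
\be\label{eq:prod}
G(W,k)=\prod_{j=0}^\infty\left(1+\frac{k^2}{\lambda_j(W)}\right),
\ee
where the $\lambda_j>0$ are the eigenvalues of
\be\label{eq:H}
H_W=-\partial_\theta^2+\tfrac14W^2b^2+\tfrac12Wb'
\ee
on $(0,\pi)$, with a Neumann condition at $0$ and a Dirichlet condition at $\pi$. At $W=0$ this is a particle in a box, and $G=\cosh\pi k$. At large $W$ the low states see only $b\simeq\theta^3/4$, which is a sextic oscillator. The link between Stokes multipliers and spectral determinants is familiar from \cite{DT}, and Hatsuda recently used a sextic oscillator for the Schwarzschild--Kerr crossover \cite{Hatsuda}.

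\noindent \emph{The overtones.} Define
\be
w_n^{0}=\frac{i\pi}{\xi_0}\Big(n+\frac\Delta2\Big),\quad S_n=S(\epsilon w^0_n,k),\quad q_n=e^{-\tb w_n^0}.
\ee
Solving (\ref{eq:three}) gives our main result,
\be\label{eq:main}
\boxed{\begin{aligned}
\omega_n\xi_0&=\pi\Big(n+\frac\Delta2\Big)+\frac i2\ln X_n+O(1/n),\\
X_n&=\frac{S_n}{2}\left(1+\sqrt{1-4q_n/S_n^2}\right).
\end{aligned}}
\ee
The root is principal, and $\ln S$ is continued from positive $W$, where it is real.

More precisely, let $k>0$. There is an $n_0$, independent of $\epsilon$, such that the spectrum consists of the simple frequencies $\omega_n$ and $-\omega_n^*$ for $n\ge n_0$, together with exactly $2n_0$ modes in a fixed bounded region. Thus $n=0,1,\dots$ is the true overtone number. For $k=0$, Eq.~(\ref{eq:main}) holds when in addition $n\tb\ge1$.

\noindent \textbf{From the classical to the quantum eon.}
We now follow (\ref{eq:main}) up the tower at small $\epsilon$.

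\noindent \emph{The two ends.} At $\epsilon=0$ we have $X_n=e^{\pi k}$, and (\ref{eq:main}) without its remainder is the exact BTZ spectrum $\omega_n=k-i(2n+\Delta)$ \cite{BSS}. For $k>0$ the remainder therefore tends to zero as $\epsilon\to0$, uniformly over \emph{all} $n\ge0$. The first departure from BTZ comes at $n\sim1/[\epsilon\ln(1/\epsilon)]$, before the quantum eon is resolved. In the limit $\epsilon\to0$ at fixed $n\tb$,
\be
\cosh(\pi\re\omega_n)\to e^{n\tb}\cosh\pi k .
\ee

At the other end, $n\epsilon\gg1$, the large-$W$ form of $S$ gives
\be\label{eq:deep}
\begin{split}
\omega_n\xi_0={}&\pi\Big(n+\frac\Delta2\Big)+\frac i4\ln2\\
&+\frac{e^{i\pi/4}\Gamma(\frac14)^2}{8\sqrt{2\pi}}\,k^2\sqrt{\frac{\xi_0}{n\epsilon}}+O\Big(\frac1{n\epsilon}\Big).
\end{split}
\ee
For $\Delta=2$ this is the result of \cite{Letter}, whose $n$ is our $n+1$. It is now proved, with an error bound that shows where it applies.

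\noindent \emph{The transition.} Take $k_1>k_2\ge0$ and form the splitting $\delta_n=\omega_n(k_1)-\omega_n(k_2)$. As $\epsilon\to0$ with $2n\epsilon\to W>0$,
\be\label{eq:split}
\delta_n\to\frac{\Phi(W)}{\pi},\qquad \Phi(W)=\ln\frac{G(W,k_1)}{G(W,k_2)} .
\ee
Following \cite{Letter}, we fit an exponent between two overtones. If also $2n'\epsilon\to W$ and $n'-n\to\infty$, however slowly, then
\be\label{eq:nu}
-\frac{\ln|\delta_{n'}/\delta_n|}{2\ln(n'/n)}\to\nu(W)=-\frac{W\Phi'(W)}{2\Phi(W)} .
\ee
The transition is thus a single curve in the variable $2n\epsilon$, the same for every probe mass. It runs from $\nu(0^+)=0$ to $\nu(\infty)=1/4$.

The virial theorem for $H_W$ implies that every level obeys $0<W\lambda_j'<\lambda_j/2$. With (\ref{eq:prod}) this gives
\be\label{eq:bound}
0<\nu(W)<\tfrac14
\ee
for all $W>0$ and all $k_1>k_2\ge0$. In contrast with the branes of \cite{HZ,LX}, there is no overshoot: the fit always underestimates the exponent of the singularity. Moreover, $\Phi$ is strictly decreasing. At known $k_1$ and $k_2$, one splitting in the crossover therefore determines the backreaction.

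\noindent \emph{A false eon.} Because (\ref{eq:S}) is exact in $k$, it also covers large angular momenta and light black holes. For all $W,k>0$,
\be\label{eq:wkb}
\left|\ln G-\int_0^\pi\!\dn\theta\left(\sqrt{k^2+\tfrac14W^2b^2}-\tfrac12Wb\right)\right|\le1 .
\ee
For $k_1\ll W\ll k_1^4$ at fixed $k_2/k_1<1$, it follows that
\be\label{eq:plateau}
\Phi(W)\simeq\frac{\Gamma(\frac16)\Gamma(\frac13)}{4\sqrt\pi}\,\frac{k_1^{4/3}-k_2^{4/3}}{W^{1/3}} .
\ee
A fit over any window of fixed ratio $n'/n>1$ in this range returns $\nu=1/6$. Fractional powers of momentum are known from WKB treatments in which the momentum scales with the frequency \cite{FL,JR}. The point here is their effect on the fit.

The rule $\nu=s/[2(s+1)]$ for $f\sim -r^{-s}$ \cite{Letter} would assign this plateau $s=1/2$, or $(p_t,p_\phi)=(-1/5,4/5)$. The interior has no such eon, since the local exponent $\epsilon/(r+\epsilon)$ of $f_0$ passes through $1/2$ without pausing. The true value $1/4$ is reached only for $n\gtrsim k_1^4/\epsilon$. This exceeds the estimate based on the depth of the transition \cite{HZ} by a factor of $k_1^4$.

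\noindent \textbf{Discussion.} We have obtained the qBTZ overtones across the whole transition between eons, with a uniform error bound. The solution confirms that the transition is visible from outside. It also shows that a plateau in the fitted exponent need not be an eon. The false plateau can be recognized by its dependence on angular momentum, which is $m^{4/3}$ rather than $m^2$.

Some questions remain. Our error bound controls fits over a growing number of modes, but not the two-mode estimator $n'=n+1$ plotted in \cite{Letter}. We have not shown that $\nu(W)$ is monotonic, and (\ref{eq:plateau}) takes $\epsilon\to0$ before $k$ becomes large. It would also be interesting to treat the charged solution. There the inner horizon enters the region $r\sim\epsilon$, and the oscillations seen in \cite{Long} should be encoded in the analogue of $S$.

\newpage
\onecolumngrid

\section{Supplemental material}

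\noindent Below, $C$ and $c$ denote positive constants independent of $\epsilon$, $w$ and $n$. We write $A\asymp B$ for $cB\le A\le CB$, and $\Wr[u,v]=uv'-u'v$.

\subsection{Uniform quantization condition}

\noindent \emph{Zeros of $D$.} The solution $\psi\sim r^{-\Delta}$ is the Frobenius solution with the larger exponent at infinity, so it is entire in $w^2$. Hence so is $w^{2-2\Delta}D$. The continuations $\psi_\pm$ differ by one turn around $r_h$. Their Wronskian thus vanishes exactly when $\psi$ is an eigenvector of the monodromy, that is, when $\psi$ equals $(r-r_h)^{\pm w/f'(r_h)}$ times a holomorphic function.

For $\re w>0$ the upper sign would imply
\be
\int_{r_h}^\infty\dn r\left[rf|\psi'|^2+\Big(\frac{k^2}{r}+\Delta(\Delta-2)r+\frac{w^2r}{f}\Big)|\psi|^2\right]=0,
\ee
which is impossible because $w^2\notin(-\infty,0]$. The same identity excludes $w=0$. For imaginary $w\ne0$ both signs are excluded because $\psi$ is real. So all QNMs have $\re w>0$, they are the zeros of $D$ there, and $w^{2-2\Delta}D$ has no zero on the imaginary axis.

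The Wronskian can be evaluated at $r=1/2$, so $D$ is continuous in $\epsilon$ down to $\epsilon=0$. There $\psi=r^{-\Delta}(1-r^{-2})^{w/2}\,{}_2F_1(\frac{\Delta+w+ik}2,\frac{\Delta+w-ik}2;\Delta;r^{-2})$, and the connection formula to $r=0$ gives
\be\label{eq:DBTZ}
D\big|_{\epsilon=0}=-4\pi^2(w/2)^{2\Delta-2}\prod_{\pm,\pm}\Gamma\Big(\frac{\Delta\pm w\pm ik}{2}\Big)^{-1}.
\ee

\noindent \emph{Global geometry.} The two roots of $r^3-r-\epsilon$ other than $r_h$ have negative sum and positive product, so they lie in the left half-plane. Thus $\zeta$ is holomorphic in the open first quadrant $Q$. It maps $(0,r_h)$ onto $(0,\infty)$, and $(r_h,\infty)$ onto a half-line at height $\pi/f'(r_h)=\beta/4$. On $r=iy$,
\be
\frac{\dn\zeta}{\dn y}=y\,\frac{-\epsilon+i(y+y^3)}{\epsilon^2+(y+y^3)^2},
\ee
whose argument decreases monotonically from $\pi$ to $\pi/2$. This arc runs from $0$ to the image $\zeta_+$ of $r=\infty$, where
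\be
\zeta_\pm=(-\tb\pm i\beta)/4 .
\ee
The three curves bound a convex region $\Omega$, and by the argument principle $\zeta$ maps $Q$ conformally onto $\Omega$. The same holds at $\epsilon=0$, where $\zeta=\operatorname{artanh}r$.

The map is injective on $\bar Q\cup\{\infty\}$ and jointly continuous in $r$ and $\epsilon\in[0,\epsilon_1]$, as a map to the sphere. By compactness, $|\zeta|\ge c$ when $r$ stays away from $0$, and $|\zeta-\zeta_+|\ge c$ when $r$ stays away from $\infty$, and conversely.

\noindent \emph{Near-origin problem.} For $f_0=-1-\epsilon/r$, a massless probe and $x=r/\epsilon$, the tortoise coordinate and potential are
\be\label{eq:V0}
\zeta_0=\epsilon h(x),\qquad h=x-\ln(1+x),\qquad V_0=-\frac{1+x}{\epsilon^2x^3}\Big(k^2+\frac14+\frac{3}{4x}\Big).
\ee
Write $1+x=\varrho e^{i\vartheta}$, so that $\im h=\varrho\sin\vartheta-\vartheta$. Then $h$ maps the region $|\vartheta|<\pi$, $\varrho>\vartheta/\sin\vartheta$ conformally onto the plane cut along $(-\infty,0]$. This region contains $\re x\ge0$, $x\neq0$. On its closure $|1+x|\ge1$ and $|h|\asymp|x|^2/(1+|x|)$.

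From now on we regard $V_0$ as a function on the cut plane and call its argument $\zeta$. Eq.~(\ref{eq:V0}) gives
\be\label{eq:V0bound}
|V_0(\zeta)|\le C|\zeta|^{-2},\qquad|V_0'(\zeta)|\le C|\zeta|^{-3}.
\ee
For $\re w\ge0$, $w\neq0$, the equation $R''=(w^2+V_0)R$ has a solution $\chi\sim e^{-w\zeta}$ as $\re\zeta\to+\infty$. It also has solutions $\chi_\pm\sim e^{w\zeta}$ as $\re\zeta\to-\infty$ with $\pm\im\zeta>0$. They are defined by Volterra equations along horizontal rays, whose kernels are bounded by $|V_0/w|$. By (\ref{eq:V0bound}), for $|w\im\zeta|\ge1$ and in the respective half-planes,
\be\label{eq:jost}
\chi e^{w\zeta},\quad -w^{-1}\chi'e^{w\zeta},\quad\chi_\pm e^{-w\zeta},\quad w^{-1}\chi_\pm'e^{-w\zeta}\;=\;1+O(1/|w\im\zeta|).
\ee
All three solutions extend to the cut plane, and $\Wr[\chi,\chi_\pm]=2w$. We may therefore define $S$ by
\be\label{eq:Sdef}
\chi_--\chi_+=iS\chi,\qquad\text{so that}\qquad\Wr[\chi_+,\chi_-]=-2iwS .
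\ee
By scaling, $S$ depends only on $W=\epsilon w$ and $k$. It is holomorphic in $\re W>0$ and continuous up to the imaginary axis away from $W=0$.

\noindent \emph{Error in the potential.} Let $r\in\bar Q$ with $|r|$ below a small fixed radius. Then $|r+\epsilon|\asymp|r|+\epsilon$ and $|\zeta_0|\asymp|r|^2/(|r|+\epsilon)$. Integrating $1/f-1/f_0=O(|r|^4/(|r|+\epsilon)^2)$ radially gives $\zeta-\zeta_0=O(|r||\zeta_0|^2)$.

Both $\zeta$ and $\zeta_0$ lie in the closed upper half-plane, so (\ref{eq:V0bound}) yields $V_0(\zeta)-V_0(\zeta_0)=O(|r/\zeta_0|)=O(1+\epsilon/|r|)$. Substituting $f=f_0+r^2$ in (\ref{eq:radial}) shows that $V(r)-V_0(\zeta_0(r))=O(1+\epsilon/|r|)$ as well. For $|r|<\epsilon$ we have $\epsilon/|r|\asymp|\epsilon/\zeta|^{1/2}$.

At large $r$, $\zeta-\zeta_+=1/r+O(r^{-3})$ and $V=(\alpha^2-\frac14)r^2+O(1)$, with $\alpha=\Delta-1$. At intermediate $r$ the potential is bounded. On bounded subsets of $\bar\Omega$ we conclude that
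\be\label{eq:dV}
|V-V_0|\le C(1+|\zeta|^{-1/2})\quad\text{if }|\zeta-\zeta_+|\ge\frac\beta8,\qquad
\left|V-\frac{\alpha^2-\frac14}{(\zeta-\zeta_+)^2}\right|\le C\quad\text{if }|\zeta|\ge\frac\beta8 .
\ee

\noindent \emph{Solution matching.} Let $L$ be the segment from $\zeta_+$ to the real point $\zeta_*=1/|w|$. By convexity it lies in $\bar\Omega$. Put $z=w(\zeta-\zeta_+)$, and normalize $R_+\propto\sqrt r\,\psi_+$ to agree with $j(z)=\sqrt{2\pi z}\,I_\alpha(z)$ as $z\to0$. Define $R_-$ in the same way from $\zeta_-$. Then (\ref{eq:Ddef}) reads $D=\Wr[R_+,R_-]/(2iw)$, with the Wronskian taken in $\zeta$.

On the half of $L$ next to $\zeta_+$, $R_+$ solves a Volterra equation with free term $j$. Its kernel is
\be
\mathcal K(z,z')=\sqrt{zz'}\,[I_\alpha(z)K_\alpha(z')-K_\alpha(z)I_\alpha(z')]
\ee
times $w^{-2}$ and the bounded remainder in (\ref{eq:dV}). With $\varpi=|z|/(1+|z|)$, the standard bounds on Bessel functions give $|j|\le C\varpi^{\alpha+1/2}e^{|\re z|}$ and $|\mathcal K|\le C\varpi(z)^{\alpha+1/2}\varpi(z')^{1/2-\alpha}e^{|\re(z-z')|}$ for $z'\in[0,z]$. Each iteration therefore gains a factor $O(1/|w|)$.

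At the midpoint of $L$ we have $|z|\asymp|w|$ and $-\pi\le\arg z\le\pi/2-c$. In this sector $j=e^z[1+O(1/z)]+ie^{-i\pi\Delta}e^{-z}[1+O(1/z)]$ \cite{DLMF}. Comparing with (\ref{eq:jost}), we see that at the midpoint $(R_+,R_+'/w)$ agrees up to $O(e^{|\re z|}/|w|)$ with the data of the near-origin solution $\tilde R_+$, where
\be
\tilde R_\pm=e^{-w\zeta_\pm}\chi_\pm\pm ie^{\mp i\pi\Delta}e^{w\zeta_\pm}\chi .
\ee

On the other half of $L$, $|\zeta|\ge c(\zeta_*+|\zeta-\zeta_*|)$. Eqs.~(\ref{eq:V0bound}) and (\ref{eq:dV}) then give
\be
\int(|V|+|V_0|)\,|\dn\zeta|\le C|w|,\qquad\int|V-V_0|\,|\dn\zeta|\le C .
\ee
By the first bound and Gr\"onwall's inequality, the transfer matrix of either equation for $(R,R'/w)$ between $\zeta'$ and $\zeta$ has norm at most $Ce^{|\re w(\zeta-\zeta')|}$. These exponents add along a straight segment. By the second bound and Duhamel's formula, at $\zeta_*$,
\be
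|R_\pm-\tilde R_\pm|+\frac{|R'_\pm-\tilde R'_\pm|}{|w|}\le\frac{C}{|w|}e^{|\re w\zeta_\pm|},\qquad
|\tilde R_\pm|+\frac{|\tilde R'_\pm|}{|w|}\le Ce^{|\re w\zeta_\pm|}.
\ee
The lower signs follow by complex conjugation. From (\ref{eq:Sdef}),
\be
\frac{\Wr[\tilde R_+,\tilde R_-]}{2iw}=2\cos\left(\tfrac12\beta w-\pi\Delta\right)-Se^{\tb w/2}.
\ee
Since $|\re w\zeta_+|+|\re w\zeta_-|=\frac12\max(\tb\re w,\beta|\im w|)$, this proves (\ref{eq:three}).

\subsection{The crossover function}

\noindent \emph{Laplace transform.} It suffices to prove (\ref{eq:S}) for real $W>0$, as both sides are holomorphic. Setting $R=\sqrt x\,(1+x)^Wu$ in the near-origin problem gives
\be\label{eq:u}
(1+x)u''+(1+2W)u'+W^2(1-x)u+\frac{k^2}{x}u=0 .
\ee
As is usual for confluent Heun equations \cite{SL}, we try $u=x\int e^{Wpx}g(p)\,\dn p$. Integration by parts shows that this solves (\ref{eq:u}) if
\be\label{eq:gp}
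(1-p^2)g''+\left[W(1+p)^2-p\right]g'=k^2g
\ee
and if $e^{Wpx}g$ and $e^{Wpx}(1-p^2)g'$ vanish at the ends of the path. With $p=-\cos\theta$, Eq.~(\ref{eq:gp}) becomes (\ref{eq:g}). Its exponents are $0,\frac12$ at $p=-1$ and $0,\sigma$ at $p=1$, where $\sigma=2W+\frac12$. Its solutions grow at most exponentially at infinity, so the integrals below converge for large $|x|$.

Let $g_0\sim(-1-p)^{1/2}$ and $g_1\sim(1-p)^\sigma$ be the Frobenius solutions at $p=-1$ and $p=1$. Define
\be
u_0=\frac{W^{3/2}x}{\Gamma(\frac32)}\int_{-\infty}^{-1}e^{Wpx}g_0\,\dn p,\qquad
u_\pm=\frac{W^{\sigma+1}x}{\Gamma(\sigma+1)}\int_{-\infty\pm i0}^{1}e^{Wpx}g_1\,\dn p ,
\ee
where the last path passes above or below $p=-1$. By Watson's lemma, $u_0\sim x^{-1/2}e^{-Wx}$ for $x\to+\infty$. Rotating the paths shows that $u_\pm\sim x^{-\sigma}e^{Wx}$ along $\arg x=\pm3\pi/4$. Each solution is recessive in the stated direction, so $u_0$ and $u_\pm$ correspond to $\chi$ and $\chi_\pm$, including their normalization.

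From here on $g$ is the solution specified above (\ref{eq:g}), which is holomorphic at $p=-1$. Near that point write $g_1=A_1g+A_2(1+p)^{1/2}[1+O(1+p)]$. The two continuations of $g_1$ to $p<-1$ are $A_1g\pm iA_2g_0$. Subtracting $u_+$ from $u_-$ and using (\ref{eq:Sdef}) gives
\be\label{eq:SA}
S=-\frac{\sqrt\pi\,W^{2W}}{\Gamma(\sigma+1)}A_2 .
\ee
To find $A_2$, introduce
\be
B(\theta)=\int_0^\theta b\,\dn\theta'=-4\ln\cos\tfrac\theta2-2\sin^2\tfrac\theta2 .
\ee
The combination $e^{WB}\Wr[g,g_1]$, with derivatives in $\theta$, is constant. It equals $A_2/\sqrt2$ at $\theta=0$. As $\theta\to\pi$ it tends to $-\sqrt2\,\sigma(2/e)^{2W}g(\pi)$, because $g$ and $g'$ are bounded by the integral equation below. Hence $A_2=-2\sigma(2/e)^{2W}G$, and (\ref{eq:SA}) becomes (\ref{eq:S}). The same Wronskian shows, for $\re W>0$ and any complex $k$, that $G=0$ exactly when $g\propto g_1$.

\noindent \emph{Series and bounds.} Eq.~(\ref{eq:g}) is equivalent to $g'(\theta)=k^2\int_0^\theta e^{-W[B(\theta)-B(\theta')]}g(\theta')\,\dn\theta'$ with $g(0)=1$. Iterating,
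\be\label{eq:series}
G=1+\sum_{j\ge1}c_j(W)k^{2j},\qquad
c_j=\int_{\pi>\theta_1>\dots>\theta_{2j}>0}\dn^{2j}\theta\;\prod_{i=1}^je^{-W[B(\theta_{2i-1})-B(\theta_{2i})]}.
\ee
For $\re W\ge0$ we have $|c_j|\le\pi^{2j}/(2j)!$ and $|c_j(W)|\le c_1(\re W)^j$. Thus $|G|\le\cosh\pi|k|$ and $G(0,k)=\cosh\pi k$. Also, $\partial_WG$ is bounded, because $B$ is integrable.

For large $W$, use $y=B^{1/4}$ as the variable in $c_1$. Since $b=\theta^3/4+O(\theta^7)$, the Jacobian $\dn\theta/\dn y=4B^{3/4}/b$ is bounded and equals $2+O(y^4)$ near zero. Furthermore, $\int_0^y|e^{-W(y^4-y'^4)}|\,\dn y'\le1/(y^3\re W)$. Replacing both Jacobians by $2$ therefore costs $O(1/\re W)$. In any sector $|\arg W|\le\pi/2-c$,
\be\label{eq:largeW}
c_1=4\int_0^\infty\!\dn y\int_0^y\!\dn y'\,e^{-W(y^4-y'^4)}+O(1/W)=\frac{\Gamma(\frac14)^2}{4\sqrt{2W}}+O(1/W).
\ee
With Stirling's formula this gives $\ln S=\frac12\ln2+k^2\Gamma(\frac14)^2/(4\sqrt{2W})+O(1/W)$. Inserting this in (\ref{eq:main}), where $q_n=O(e^{-cn\epsilon})$, yields (\ref{eq:deep}).

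Next, $\varphi=e^{WB/2}g$ solves $H_W\varphi=-k^2\varphi$ with $\varphi'(0)=0$. If $G=0$, then $\varphi\sim(\pi-\theta)^{1+2W}$, and integration by parts gives
\be
\int_0^\pi\dn\theta\left[|\varphi'|^2+\left(k^2+\tfrac14W^2b^2+\tfrac12Wb'\right)|\varphi|^2\right]=0 .
\ee
For real $k$ and $\re W>0$ this is impossible: after division by $W$, the left side has positive real part. So $S$ has no zeros there.

In summary, $S$ is bounded in $\re W\ge0$. In each sector $|\arg W|\le\pi/2-c$ it is nonzero and tends to $2\cosh\pi k$ at $0$ and to $\sqrt2$ at infinity. Hence $\ln S$ is bounded in each such sector, and by Cauchy's estimate so is $W\partial_W\ln S$.

\noindent \emph{Spectral representation.} Let $W>0$. By Hardy's inequality the form domain of $H_W$ consists of the $H^1$ functions vanishing at $\pi$, independently of $W$. This domain admits the behavior $(\pi-\theta)^{1+2W}$ and excludes the other one, $(\pi-\theta)^{-2W}$. The zeros of $G$ are therefore $k^2=-\lambda_j$. They are simple, since differentiating the equation in $k^2$ gives $\partial G/\partial k^2\propto\int\varphi^2\,\dn\theta\neq0$ at a zero. As $G$ has order at most $1/2$ in $k^2$ and $G(W,0)=1$, Hadamard's theorem gives (\ref{eq:prod}).

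All Taylor coefficients of $b$ are nonnegative. Indeed, $b=\theta^3/4+O(\theta^7)$, while $2\tan\frac\theta2=\sum_{l\ \rm odd}8\theta/(l^2\pi^2-\theta^2)$, with $l>0$, shows that its coefficient of $\theta^{2i+1}$ exceeds $8/\pi^{2i+2}$. This is larger than $1/(2i+1)!$ for $i\ge3$. Consequently $\theta b'>3b$ and $\theta b''>2b'$.

Let $U$ be the potential in (\ref{eq:H}) and $\varphi$ a normalized eigenfunction with eigenvalue $\lambda$. Integrate the derivative of $\theta[\varphi'^2-(U-\lambda)\varphi^2]$, which vanishes at both ends. This gives the virial identity $2\int\varphi'^2=\langle\theta U'\rangle$. Therefore
\be
\lambda=\langle U+\tfrac12\theta U'\rangle>\langle W^2b^2+Wb'\rangle=2W\frac{\dn\lambda}{\dn W}>0,
\ee
where the last equality is the Hellmann--Feynman theorem. From (\ref{eq:prod}),
\be
\Phi=\int_{k_2^2}^{k_1^2}\dn\kappa\sum_j\frac1{\lambda_j+\kappa},\qquad
-W\Phi'=\int_{k_2^2}^{k_1^2}\dn\kappa\sum_j\frac{W\lambda_j'}{(\lambda_j+\kappa)^2},
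\ee
and both sums converge since $\lambda_j\ge(j+\frac12)^2$. Comparing them term by term gives $0<-W\Phi'<\Phi/2$, which is (\ref{eq:bound}).

Finally, $\nu(0^+)=0$ because $\Phi(0)>0$ and $\Phi'$ is bounded. The limit $\nu(\infty)=1/4$ follows from (\ref{eq:largeW}), which may be differentiated because it holds in a sector.

\noindent \emph{Large angular momentum.} For $W,k>0$, the function $v=g'/g\ge0$ satisfies $v(0)=0$ and
\be
v'=(v_0-v)(v+v_0+Wb),\qquad v_0=\sqrt{k^2+\tfrac14W^2b^2}-\tfrac12Wb .
\ee
Here $v_0$ decreases from $k$ to $0$. Thus $v$ increases until it meets $v_0$, and afterwards stays above $v_0$ and decreases. In particular $0\le v\le k$. Moreover $v+v_0+Wb\ge k^2/v_0\ge k$, so $|v-v_0|\le|v'|/k$. The rising and falling parts contribute to $\int(v-v_0)\,\dn\theta$ with opposite signs, each by at most $1$. Since $\ln G=\int v\,\dn\theta$, this proves (\ref{eq:wkb}).

Now set $\theta=2(k/W)^{1/3}y$. As $b\ge\theta^3/4$, dominated convergence gives, for $W/k\to\infty$,
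\be
\frac{W^{1/3}}{k^{4/3}}\int_0^\pi v_0\,\dn\theta\to2\int_0^\infty\left(\sqrt{1+y^6}-y^3\right)\dn y=\frac{\Gamma(\frac16)\Gamma(\frac13)}{4\sqrt\pi}.
\ee
The integral of $v_0$ dominates the error in (\ref{eq:wkb}) when $W\ll k^4$, which gives (\ref{eq:plateau}).

\subsection{Overtones and the effective exponent}

\noindent \emph{Locating the modes.} We include $\epsilon=0$, where (\ref{eq:three}) holds by continuity. The points $w_n^0$ lie on the ray $\beta\im w=\tb\re w$, inside a fixed sector $|\arg w|\le\pi/2-c$, and $\re w_n^0\asymp n$.

Put $w=w_n^0+\eta$ with $\eta$ bounded, and let $X=e^{-2\xi_0\eta}$. The bound on $W\partial_W\ln S$ gives $S(\epsilon w,k)=S_n+O(1/n)$. Also $e^{-\tb w}-q_n=O(\tb e^{-cn\tb})=O(1/n)$. Hence (\ref{eq:three}) becomes
\be\label{eq:quad}
e^{-\tb w/2}D=X+\frac{q_n}{X}-S_n+O(1/n).
\ee
The roots of the explicit part are $X_n$ and $q_n/X_n$.

These roots are separated. By (\ref{eq:betas}), $\tb>0$ for $\epsilon>0$, and $\tb/\epsilon\to\infty$ as $\epsilon\to0$. Since $|q_n|\le e^{-cn\tb}$, it follows that $\min(|\epsilon w_n^0|,|q_n|)\to0$ as $n\to\infty$, uniformly in $\epsilon$. If $\epsilon w^0_n$ is small, $S_n$ is close to $2\cosh\pi k$ and $|q_n|\le1$. Otherwise $q_n$ is small and $|S_n|\ge c$. In both cases $|4q_n/S_n^2|\le1-c$, provided that $k>0$ or $n\tb\ge1$. Therefore
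\be\label{eq:sep}
|X_n|\asymp1,\qquad|q_n|\le(1-c)|X_n|^2 .
\ee
By Rouch\'e's theorem, $D$ has exactly one zero $w_n$ in a small fixed disc around $\eta=-\ln X_n/(2\xi_0)$, and this zero lies within $O(1/n)$ of the center. This is (\ref{eq:main}). Since $|X|^2/|e^{-\tb w}|=e^{\beta\im w}$, Eq.~(\ref{eq:sep}) also gives $\im w_n>0$.

\noindent \emph{Completeness and counting.} Let $k>0$, and let $w$ be a large zero with $\im w\ge0$. The others follow by conjugation. If $\beta\im w-\tb\re w$ were large and positive, the cosine would dominate (\ref{eq:three}), because $S$ is bounded. If it were large and negative, $w$ would lie in a sector where $|S|\ge c$, and the term containing $S$ would dominate. So $w=w_n^0+\eta$ for some $n$ and bounded $\eta$.

By (\ref{eq:quad}), $X$ is then within $O(1/n)$ of one of the two roots. It cannot be near $q_n/X_n$: the condition $\im w\ge0$ requires $|X|^2\ge|q_n|-O(1/n)$, whereas $|q_n/X_n|^2\le(1-c)|q_n|$ and $|X|\ge c$. So $X$ is near $X_n$. Changing the branch of $\ln X$ only shifts $n$, and hence $w$ is one of the $w_n$.

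The zeros $w_n,w_n^*$ with $n\ge n_0$ are simple and continuous in $\epsilon\in[0,\epsilon_1]$. The remaining zeros stay in a bounded set and cannot cross the imaginary axis. Their number is therefore constant, and by (\ref{eq:DBTZ}) it equals $2n_0$. For $n\tb\ge1$ the estimates are uniform as $k\to0$, so the labels extend to $k=0$ by continuity. Continuity in $\epsilon$ of the finitely many low modes, together with the $O(1/n)$ bound for the rest, gives the uniform convergence in $n$ stated in the main text.

\noindent \emph{Scaling limit.} Let $\epsilon\to0$ with $2n\epsilon\to W>0$. Then $\xi_0\to i\pi/2$, $\epsilon w_n^0\to W$ and $n\tb\to\infty$. Treating $n$ as continuous, both $q_n$ and $n\partial_nq_n$ tend to zero. The Gamma-function factor in (\ref{eq:S}) cancels in $\delta_n$. Thus the explicit part of $\delta_n$ tends to $\Phi/\pi$, and its derivative $n\partial_n$ tends to $W\Phi'/\pi$, locally uniformly in $W$. The $O(1/n)$ remainder changes the left side of (\ref{eq:nu}) by $O(1/(n'-n))$. This proves (\ref{eq:split}) and (\ref{eq:nu}).

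\noindent \emph{A check at the fundamental mode.} We close with an independent test, outside the range of our error bound. For $\Delta=2$ and $k=0$, BTZ has a double zero at $w=2$, with $\psi=1/(r^2-1)$. First-order perturbation of the radial equation in $\epsilon$ gives
\be
\partial_\epsilon D=-i\pi\int_{-i\infty}^{i\infty}\dn r\left[\psi'^2-\frac{4\psi^2}{(r^2-1)^2}\right]=-\frac{3\pi^2}{2}.
\ee
With (\ref{eq:DBTZ}), $D\simeq-\pi^2[(w-2)^2+\frac32\epsilon]$, so the mode splits with $(\re\omega)^2\simeq\frac32\epsilon$. Expanding the explicit terms of (\ref{eq:three}) instead, the $\ln\epsilon$ in $S$ cancels against that in $\tb$ and leaves
\be
(\re\omega)^2\simeq\frac{8}{\pi^2}\left(4\ln2+\gamma_E-\tfrac32\right)\epsilon\approx1.499\,\epsilon,
\ee
where $\gamma_E$ is Euler's constant. The large-overtone condition reproduces even this splitting to better than one part in a thousand.

\end{document}
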